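\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\anon}{\,\cdot\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title[Lifespan for a degenerate heat equation]{The lifespan of root-Lipschitz solutions\\of a degenerate heat equation}
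\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t u=\frac12u\partial_x^2u$ on the line and determine how long $\sqrt u$ stays Lipschitz in space.
Dunlap and Graham bounded this lifespan $T_*$ from below for data obeying two-sided power laws.
Assuming only that $\sqrt{u_0}$ is Lipschitz, we prove that the root-Lipschitz solution is unique and give an exact variational formula for $T_*$.
We deduce that $\Lambda^{-1}\le T_*\le \e\Lambda^{-1}$, where $\Lambda$ is computed from explicit geometric means of $u_0$.
Both constants are optimal, and we identify the data for which $T_*=\Lambda^{-1}$.
In particular, the solution is global if and only if $\Lambda=0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}
  \label{eq:main}
  \partial_t u=\frac12u\partial_x^2u,\quad u(0,\anon)=u_0\ge0
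\end{equation}
on the real line.
The diffusivity is the solution itself, so it may vanish or grow without bound.
In work of Dunlap and Gu~\cite{DGu} and of Dunlap and Graham~\cite{DGb}, \eqref{eq:main} describes the renormalization of the two-dimensional nonlinear stochastic heat equation.
The effective noise coefficient there is $\sqrt u$, and the theory in \cite{DGb} requires this coefficient to be Lipschitz.
We determine the time at which this property is lost.

Following \cite{DG}, we call a function $f\ge0$ on $\R$ \emph{root-Lipschitz} if $\Lip\sqrt f<\infty$.
We write $\jb x\coloneqq(1+x^2)^{1/2}$ and $\R_+\coloneqq(0,\infty)$.

\begin{definition}
  A continuous function $u\ge0$ on $[0,\bar T)\times\R$ is a \emph{weak solution} of \eqref{eq:main} if $u(0,\anon)=u_0$, $\partial_xu\in L^\infty_{\mathrm{loc}}([0,\bar T)\times\R)$, and
  \begin{equation}
    \label{eq:weak}
    \int_\R\phi\,u(t,\anon)-\int_\R\phi\,u_0=-\frac12\int_0^t\!\!\int_\R\partial_x(\phi u)\,\partial_xu
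  \end{equation}
  for all $\phi\in\cC_c^\infty(\R)$ and $t<\bar T$.
  It is \emph{strong} if, for every $T<\bar T$, the function $\jb x^{-2}u$ is bounded on $[0,T]\times\R$ and $\partial_x^2u\in L^1([0,T];L^\infty(\R))$.
  It is \emph{root-Lipschitz} if $\sup_{t\le T}\Lip\sqrt{u(t,\anon)}<\infty$ for every $T<\bar T$.
\end{definition}

These are the notions of \cite{DG}, with time continuity in $W^{1,\infty}_{\mathrm{loc}}$ understood in the weak-$*$ sense.
(Norm continuity at $t=0$ would force $u_0$ to be $\cC^1$ where it is positive.)
Weak solutions are far from unique~\cite{DPL87,Ugh86}, while strong solutions are unique~\cite{DG}.

Two lower bounds on the lifespan are known for data that are merely root-Lipschitz.
The first is $(\Lip\sqrt{u_0})^{-2}$, obtained in a probabilistic formulation in~\cite{DGu,DGb}.
The second is the main theorem of \cite{DG}.
It concerns root-Lipschitz data satisfying Hypothesis H$(\kappa,\gamma)$, where $\kappa>0$ and $\gamma\in[0,2]$.
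This hypothesis states that $u_0$ vanishes outside an interval $I$ and that, for some $K\ge1$, one of the following holds on $I$:
\begin{enumerate}
  \item[(a)] $I$ is bounded and $K^{-1}d^2\le u_0\le\kappa d^2$, where $d$ is the distance to $\R\setminus I$;
  \item[(b)] $I=\R$ and $K^{-1}\jb x^\gamma\le u_0\le\min\{\kappa x^2+K,K\jb x^\gamma\}$;
  \item[(c)] $I=\R_+$ and $K^{-1}\min\{x^2,x^\gamma\}\le u_0\le\min\{\kappa x^2,Kx^\gamma\}$.
\end{enumerate}
The conclusion is that a strong, root-Lipschitz solution exists on $[0,\kappa^{-1})$.
This leaves open the case of general data, as well as the true lifespan under H$(\kappa,\gamma)$.

We assume only that $u_0$ is root-Lipschitz, which is necessary for a root-Lipschitz solution to exist.
Our first result shows that the lifespan is well defined.
It answers the question in \cite[Section~2.3]{DG} on the uniqueness of root-Lipschitz solutions.

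\begin{theorem}
  \label{thm:wp}
  Let $u_0$ be root-Lipschitz.
  A weak solution on $[0,\bar T)$ is strong if and only if it is root-Lipschitz, and if and only if for each $T<\bar T$ there is $K\ge1$ such that
  \begin{equation}
    \label{eq:comparable}
    K^{-1}u_0\le u(t,\anon)\le Ku_0\quad\text{for all }t\in[0,T].
  \end{equation}
  There exist $T_*=T_*(u_0)\in(0,\infty]$ and such a solution $u$ on $[0,T_*)$ of which every other one is a restriction.
  If $T_*<\infty$, then $\Lip\sqrt{u(t,\anon)}\to\infty$ as $t\nearrow T_*$, and $u/u_0$ is unbounded on $[0,T_*)\times\{u_0>0\}$.
\end{theorem}

We next give the value of $T_*$.
Let $\cM$ be the class of continuous square-integrable martingales $(M_s)_{s\in[0,1]}$, on arbitrary filtered probability spaces, such that $M_0$ is deterministic, $\Var M_1>0$, and the quadratic variation has the form $\mathrm d[M]_s=a_s\dd s$.
For $M\in\cM$, define
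\begin{equation}
  \label{eq:G}
  G(M)\coloneqq\exp\left(\frac1{\Var M_1}\,\E\int_0^1a_s\log\frac{\e\,u_0(M_s)}{a_s}\dd s\right).
\end{equation}
The integrand is taken to be $0$ when $a_s=0$.
It is at most $u_0(M_s)$, so $G(M)\in[0,\infty)$.

\begin{theorem}
  \label{thm:exact}
  For every root-Lipschitz $u_0$,
  \begin{equation}
    \label{eq:exact}
    \frac1{T_*}=\lim_{N\to\infty}\sup\big\{G(M):M\in\cM,\ \Var M_1\ge Nu_0(M_0)\big\}.
  \end{equation}
\end{theorem}

We do not evaluate \eqref{eq:exact} in closed form for general data, but we can always do so up to a factor of $\e$.
For $x\in\R$ and $r\ne0$, define the geometric mean
\begin{equation}
  \label{eq:A}
  A(x,r)=A[u_0](x,r)\coloneqq\exp\left(2\int_0^1(1-\theta)\log\frac{u_0(x+\theta r)}{(\theta r)^2}\dd\theta\right)\in[0,\infty),
\end{equation}
and let
\begin{equation}
  \label{eq:Lambda}
  \Lambda=\Lambda(u_0)\coloneqq\lim_{N\to\infty}\sup\big\{A(x,r):x\in\R,\ r\ne0,\ r^2\ge Nu_0(x)\big\}.
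\end{equation}
Thus we compare $u_0$ with a parabola based at $x$, on scales $r$ at which $x$ looks like a zero of $u_0$.
This accounts at once for true zeros, deep minima, and growth at infinity.

\begin{theorem}
  \label{thm:explicit}
  For every root-Lipschitz $u_0$,
  \begin{equation}
    \label{eq:explicit}
    \frac1\Lambda\le T_*\le\frac\e\Lambda.
  \end{equation}
  In particular, $T_*=\infty$ if and only if $\Lambda=0$.
  Neither constant in \eqref{eq:explicit} can be improved, even among data satisfying \textup{H}$(\kappa,\gamma)$ for some $\kappa$ and $\gamma$.
\end{theorem}

If $T_*<\infty$, we can restart the equation at time $t$ to obtain a universal blow-up rate:
\begin{equation}
  \label{eq:rate}
  1\le(T_*-t)\,\Lambda\big(u(t,\anon)\big)\le\e\quad\text{for all }t\in[0,T_*).
\end{equation}
The lower bound in \eqref{eq:explicit} contains both earlier bounds.

\begin{corollary}
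  \label{cor:coarse}
  Let $u_0$ be root-Lipschitz, and suppose that for some $C<\infty$,
  \begin{equation}
    \label{eq:coarse}
    \sqrt{u_0(y)}\le C\sqrt{u_0(x)}+\sqrt\kappa\,|y-x|\quad\text{for all }x,y\in\R.
  \end{equation}
  Then $\Lambda\le\kappa$, so $T_*\ge\kappa^{-1}$.
  Condition \eqref{eq:coarse} holds if $\Lip\sqrt{u_0}\le\sqrt\kappa$, and also under \textup{H}$(\kappa,\gamma)$.
\end{corollary}

The ratio of $T_*$ to the best available $\kappa^{-1}$ can be arbitrarily large; see Example~\ref{ex:spike}.
For smooth data of compact support, only true zeros matter.

\begin{corollary}
  \label{cor:compact}
  If $0\le u_0\in\cC_c^2(\R)$, then $\Lambda=\sup\{A(x,r):u_0(x)=0,\ r\ne0\}$.
  Hence $T_*=\infty$ if and only if $\int_J\log u_0=-\infty$ for every compact interval $J$ of positive length that contains a zero of $u_0$.
\end{corollary}

For instance, the bump $\exp[-(1-x^2)^{-\alpha}]\mathbf 1_{(-1,1)}$ with $\alpha>0$ yields a global root-Lipschitz solution precisely when $\alpha\ge1$.

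The parabola $\kappa x^2$ evolves as $\kappa x^2/(1-\kappa t)$ and has $T_*=\Lambda^{-1}=\kappa^{-1}$.
It is responsible for every case of equality in the lower bound.

\begin{theorem}
  \label{thm:rigid}
  Let $u_0$ be root-Lipschitz with $\Lambda>0$.
  Then $T_*=\Lambda^{-1}$ if and only if there exist $x_n\in\R$ and $r_n\ne0$ such that $r_n^{-2}u_0(x_n+r_ny)\to\Lambda y^2$ for all $y\ge0$.
\end{theorem}

Finally, it is shown in \cite[Section~4]{DG} that adding a suitably chosen bump to $\kappa x^2$ causes blow-up before time $\kappa^{-1}$.
In fact every bump does so, however small.

\begin{theorem}
  \label{thm:bump}
  Let $u_0$ be root-Lipschitz with $u_0=\kappa x^2+\vartheta>0$ on $\R_+$, where $\kappa>0$ and $\vartheta\in\cC_c^\infty(\R_+)$.
  If
  \[
    \int_0^\infty\log\frac{u_0(x)}{\kappa x^2}\,\frac{\mathrm dx}x>0,
  \]
  then $T_*<\kappa^{-1}$.
  In particular, this holds whenever $\vartheta\ge0$ and $\vartheta\not\equiv0$.
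\end{theorem}

Our proofs rest on the time integral $U(t,x)\coloneqq\int_0^tu(\tau,x)\dd\tau$.
Where $u>0$, \eqref{eq:main} reads $\partial_t\log u=\frac12\partial_x^2u$, and integration gives
\begin{equation}
  \label{eq:HJB}
  \partial_tU=u_0\exp\left(\tfrac12\partial_x^2U\right).
\end{equation}
This equation is convex in $\partial_x^2U$, so $U$ is the value of a control problem for martingales.
The variance of the optimal martingale is $tu(t,x)$.
By Theorem~\ref{thm:wp}, blow-up means that this variance becomes much larger than $u_0(x)$, which explains the constraint in \eqref{eq:exact}.

The cost $\E\int a\log a$ in \eqref{eq:G} is not new.
It appears in the calibration method of Avellaneda, Friedman, Holmes, and Samperi~\cite{AFHS97}, and Backhoff and Zhang~\cite{BZ26} study it under the name of reciprocal specific relative entropy.
The latter authors derive a Hamilton--Jacobi--Bellman equation of the form \eqref{eq:HJB} with constant $u_0$, and show that the Wright--Fisher diffusion is optimal among martingales ending in $\{0,1\}$.
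Following \cite{BB24}, they also observe that the optimal $a$ is a martingale, and thus solves \eqref{eq:main} backward in time.
We use their optimizer as a test martingale to obtain the constant $\e$.

As noted in \cite{DG}, $T_*$ is akin to the waiting time in the porous medium equation~\cite{ACK83}.
That time can be estimated through the distribution of the initial mass; see V\'azquez~\cite{Vaz84} and Chipot and Sideris~\cite{CS85}, as well as De~Nitti and Fischer~\cite{DNF22} for the thin-film equation.
Theorem~\ref{thm:explicit} is in the same spirit, with $\log u$ as the conserved density.
For \eqref{eq:main} itself, Bertsch and Ughi~\cite{BU90} studied the disappearance of zeros in viscosity solutions, and Winkler~\cite{Win03} found a large class of data whose solutions never acquire a linear lower bound at the boundary.
These results are relatives of Corollary~\ref{cor:compact}.

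\subsection*{Consequences for the forward-backward SDE}
Given a Lipschitz function $\sigma\ge0$ on $\R$, the forward-backward SDE of \cite{DGu,DGb} asks for a continuous function $J\ge0$ such that, for all $t$ and $x$,
\[
  \mathrm dX_q=J(t-q,X_q)\dd B_q,\quad X_0=x,\quad J(t,x)^2=\E\,\sigma(X_t)^2.
\]
In \cite{DGb}, $\overline Q_{\mathrm{FBSDE}}(\sigma)$ denotes the supremum of the times up to which there is a solution $J$ that is uniformly Lipschitz in $x$, and this $J$ is shown to be unique.
The limit theorems there assume $\overline Q_{\mathrm{FBSDE}}(\sigma)>1$.
Take $u_0=\sigma^2$.
By Proposition~\ref{prop:control} below, $J=\sqrt u$ is a solution on $[0,T_*)$, and by Theorem~\ref{thm:wp} its Lipschitz constant diverges at $T_*$ if $T_*<\infty$.
Hence $\overline Q_{\mathrm{FBSDE}}(\sigma)=T_*(\sigma^2)$, and Theorems~\ref{thm:exact} and~\ref{thm:explicit} describe this threshold for every scalar nonlinearity.

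\subsection*{Organization}
We prove Theorem~\ref{thm:wp} in Section~\ref{sec:wp} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.
Section~\ref{sec:explicit} contains the proofs of Theorem~\ref{thm:explicit} and its corollaries.
Theorems~\ref{thm:rigid} and~\ref{thm:bump} are proved in Section~\ref{sec:parabola}.

\section{Qualitative properties of root-Lipschitz solutions}
\label{sec:wp}

Here we show that the regularity of a solution is equivalent to the pointwise bound \eqref{eq:comparable}.
We then prove existence and uniqueness in this class.

\subsection*{Notation}
Throughout, $\Omega\coloneqq\{u_0>0\}$, and $L>0$ is a constant with $\Lip\sqrt{u_0}\le L$.
The value of $C$ may change between lines.
For $r\ne0$ and $\lambda>0$, the equation is invariant under $u\mapsto r^{-2}u(t,x_0+rx)$ and $u\mapsto\lambda u(\lambda t,x)$.
The first map preserves $\Lip\sqrt{u_0}$.
We freely use the standard fact that a weak solution is smooth and solves \eqref{eq:main} pointwise on $\{t>0,\,u>0\}$; see \cite[Section~2.1]{DG}.

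\subsection{Regularity}
In \cite{DG}, the equation is made uniformly parabolic by a global change of variables adapted to H$(\kappa,\gamma)$.
We localize this idea by rescaling around each point at length $\sqrt{u_0}$.

We use two interior estimates from \cite[Chapters~IV and~VII]{Lie96}.
Let $Q_\rho\coloneqq(-\rho^2,0]\times(-\rho,\rho)$, and let $z$ be a classical solution of $\partial_tz=\mu\partial_y^2z$ in $Q_1$ with $\nu\le\mu\le\nu^{-1}$.
The Krylov--Safonov estimate states that $\|z\|_{\cC^\alpha(Q_{1/2})}\le C\|z\|_{L^\infty(Q_1)}$ in the parabolic H\"older norm, with $\alpha$ and $C$ depending on $\nu$.
The Schauder estimate gives $|\partial_yz(0,0)|+|\partial_y^2z(0,0)|\le C\|z\|_{L^\infty(Q_1)}$, with $C$ also depending on $\|\mu\|_{\cC^\alpha(Q_{1/2})}$.

\begin{lemma}
  \label{lem:reg}
  Let $u$ be a weak solution on $[0,T)$, where $T<\infty$, such that $\Lip\sqrt{u_0}\le L$ and $K^{-1}u_0\le u\le Ku_0$ with $K\ge1$.
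  Then there is $C=C(K,L,T)$ such that for all $0\le s<t<T$, we have $u(t,\anon)\in\cC^1(\R)$ and
  \begin{gather*}
    |\partial_xu(t,\anon)|\le C\sqrt{u_0},\qquad \Lip\sqrt{u(t,\anon)}\le C,\qquad \Lip\partial_xu(t,\anon)\le Ct^{-1/2},\\
    |u(t,\anon)-u(s,\anon)|\le C(t-s)^{1/2}u_0.
  \end{gather*}
\end{lemma}

\begin{proof}
  Fix $x\in\Omega$, let $\ell\coloneqq\sqrt{u_0(x)}$, and define $v(t,y)\coloneqq\ell^{-2}u(t,x+\ell y)$.
  For $|y|\le\rho\coloneqq(2L)^{-1}$, we have $\frac14\le v(0,y)\le\frac94$ and $|v(0,y)-1|\le3L|y|$.
  Thus on $(0,T)\times[-\rho,\rho]$, the function $v-1$ solves the linear equation
  \[
    \partial_tz=\mu\partial_y^2z\quad\text{with}\quad\mu\coloneqq\tfrac12v\in\big[\tfrac1{8K},\tfrac{9K}8\big],
  \]
  and $|v-1|\le3K$.
  The function $h\coloneqq(y^2+3Kt)^{1/2}$ is a supersolution, because $\partial_th=3K/(2h)$ and $\partial_y^2h\le1/h$.
  Moreover, $|v-1|\le6KLh$ when $t=0$ or $|y|=\rho$.
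  By the maximum principle, this inequality holds throughout $[0,T)\times[-\rho,\rho]$.

  Given $t\in(0,T)$, let $r\coloneqq\min\{\frac12,\rho T^{-1/2}\}\sqrt t$.
  Then $|v-1|\le Cr$ on $(t-r^2,t]\times(-r,r)$.
  Rescale this cylinder to $Q_1$.
  The Krylov--Safonov estimate bounds the H\"older norm of the rescaled $v$, and hence that of $\mu$.
  The Schauder estimate for $v-1$ then yields
  \[
    r|\partial_yv(t,0)|+r^2|\partial_y^2v(t,0)|\le Cr.
  \]
  That is, $|\partial_xu|\le C\sqrt{u_0}$ and $|\partial_x^2u|\le Ct^{-1/2}$ on $(0,T)\times\Omega$.
  It follows that $|\partial_x\sqrt u|\le C$ and $|\partial_tu|\le Ct^{-1/2}u_0$ there.

  If $x_0\notin\Omega$, then $u(t,x)\le KL^2(x-x_0)^2$, so $\partial_xu(t,x_0)=0$.
  Thus $\sqrt{u(t,\anon)}$ and $\partial_xu(t,\anon)$ are continuous on $\R$ and vanish outside $\Omega$.
  Their Lipschitz bounds on the components of $\Omega$ therefore extend to $\R$.
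\end{proof}

\begin{corollary}
  \label{cor:compactness}
  Let $(u^n)$ satisfy the hypotheses of Lemma~\ref{lem:reg} with the same $K,L,T$, and suppose $u^n(0,0)$ is bounded.
  Then a subsequence converges locally uniformly on $[0,T)\times\R$ to a weak solution that satisfies the same hypotheses.
\end{corollary}

\begin{proof}
  The subsequence is provided by Arzel\`a--Ascoli.
  For each $t>0$, the functions $\partial_xu^n(t,\anon)$ are uniformly Lipschitz, so they also converge locally uniformly.
  We pass to the limit in \eqref{eq:weak} by dominated convergence.
\end{proof}

We now prove the converse of Lemma~\ref{lem:reg}.

\begin{lemma}
  \label{lem:converse}
  A weak solution on $[0,\bar T)$ that is strong or root-Lipschitz satisfies \eqref{eq:comparable} for each $T<\bar T$.
\end{lemma}

\begin{proof}
  Fix $x\in\R$ and $r>0$.
  Take a smooth probability density $\phi$ supported in $[x-r,x+r]$ with $\int|\phi'|\le4/r$, and let $m(t)\coloneqq\int\phi\,u(t,\anon)$.

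  If $u$ is strong, we argue as in \cite[Section~2.4]{DG}.
  Integrating by parts in \eqref{eq:weak}, we find $|\dot m|\le\frac12\|\partial_x^2u(t,\anon)\|_\infty m$.
  Gr\"onwall's inequality and the limit $r\to0$ give \eqref{eq:comparable}.

  Now suppose $\Lip\sqrt{u(t,\anon)}\le L$ on $[0,T]$.
  Then $|\sqrt{m(t)}-\sqrt{u(t,x)}|\le Lr$.
  Take $s\in[0,T]$ and choose $r$ so that $u(s,x)\le L^2r^2$; thus $m(s)\le4L^2r^2$.
  At any time when $m\le9L^2r^2$, we have $\sqrt u\le5Lr$ and $|\partial_xu|\le10L^2r$ on $\supp\phi$.
  By \eqref{eq:weak}, $|\dot m|\le CL^4r^2$ at almost every such time, with $C$ universal.
  Hence there is a universal $\delta>0$ such that $m(t)\le9L^2r^2$, and so $u(t,x)\le16L^2r^2$, whenever $|t-s|\le\delta L^{-2}$.
  Letting $Lr\searrow\sqrt{u(s,x)}$, we obtain
  \[
    u(t,x)\le16u(s,x)\quad\text{for all }s,t\in[0,T]\text{ with }|t-s|\le\delta L^{-2}.
  \]
  This holds for either order of $s$ and $t$, and \eqref{eq:comparable} follows by iteration.
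\end{proof}

\subsection{Uniqueness}
We require a maximum principle that tolerates quadratic growth.

\begin{lemma}
  \label{lem:max}
  Let $J$ be an open interval.
  Let $w$ be continuous on $[0,T]\times J$ and solve $\partial_tw=\mu\partial_x^2w$ classically for $t>0$, where $0\le\mu\le C\jb x^2$ and $w\le C\jb x^2$ for some $C>0$.
  Suppose $w(0,\anon)\le0$, and $\limsup w\le0$ at each finite endpoint of $J$, uniformly in $t$.
  Then $w\le0$.
\end{lemma}

\begin{proof}
  The function $h\coloneqq\e^{13Ct}\jb x^4$ satisfies $\partial_th>\mu\partial_x^2h$.
  If $w-\eps h$ were positive somewhere for some $\eps>0$, it would attain its maximum in $(0,T]\times J$, which contradicts this strict inequality.
\end{proof}

The next result confirms, for solutions of at most quadratic growth, the expectation in \cite[Section~2.4]{DG} that preservation of the zero set implies uniqueness.

\begin{proposition}
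  \label{prop:unique}
  Given $u_0$, there is at most one weak solution on $[0,T)$ such that $\jb x^{-2}u$ is bounded and $\{u(t,\anon)>0\}=\Omega$ for all $t$.
  Its time integral satisfies $U(t,\anon)\in\cC^2(\Omega)$ and
  \begin{equation}
    \label{eq:Uxx}
    \tfrac12\partial_x^2U=\log(u/u_0)\quad\text{on }[0,T)\times\Omega.
  \end{equation}
\end{proposition}

\begin{proof}
  On $\Omega$, we have $\frac12\partial_x^2\int_\eps^tu(\tau,\anon)\dd\tau=\log u(t,\anon)-\log u(\eps,\anon)$.
  The integral and the right side converge locally uniformly as $\eps\to0$, which gives \eqref{eq:Uxx}.
  If $u_1$ and $u_2$ are two solutions, then $w\coloneqq U_1-U_2$ satisfies $\partial_tw=u_1-u_2$ and $\frac12\partial_x^2w=\log u_1-\log u_2$ on $\Omega$.
  By the mean value theorem, $\partial_tw=\mu\partial_x^2w$ with $2\mu$ between $u_1$ and $u_2$.
  Also, $w=0$ at $t=0$ and outside $\Omega$.
  We apply Lemma~\ref{lem:max} to $\pm w$ on each component of $\Omega$ and conclude that $w\equiv0$.
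\end{proof}

\subsection{Existence and continuation}
If $q$ is a quadratic polynomial, then $Q\coloneqq q/(1-\frac12q''t)$ solves $\partial_tQ=\frac12Q\partial_x^2Q$.
Where $u$ is a smooth solution, the difference $D\coloneqq u-Q$ satisfies
\[
  \partial_tD=\tfrac12u\,\partial_x^2D+\tfrac12(\partial_x^2Q)D.
\]
We can therefore compare $u$ with $Q$ on bounded intervals by the classical maximum principle.

\begin{lemma}
  \label{lem:lower}
  A root-Lipschitz solution satisfies $u(t,x)\ge u_0(x)/[2(1+L^2t)]$.
\end{lemma}

\begin{proof}
  Take $x\in\Omega$ and $q(y)\coloneqq\frac12u_0(x)-L^2(y-x)^2$, so that $q\le u_0$.
  By Lemma~\ref{lem:converse}, $u$ is positive, and hence smooth for $t>0$, on the interval $\{q>0\}$.
  At the endpoints, $u\ge0=Q$.
  Thus $u(t,x)\ge Q(t,x)$.
\end{proof}

\begin{proposition}
  \label{prop:local}
  If $\Lip\sqrt{u_0}\le L$, then there is a root-Lipschitz solution on $[0,(2L)^{-2})$.
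\end{proposition}

\begin{proof}
  Mollify $\min\{\sqrt{u_0},n\}+\frac1n$ at scale $\frac1n$, and let $u_0^n$ be the square of the result.
  Then $\Lip\sqrt{u_0^n}\le L$ and $u_0^n\to u_0$ locally uniformly.
  Each $u_0^n$ is uniformly positive, and is bounded together with all its derivatives.
  For such data, \eqref{eq:main} has a global classical solution $u^n$, smooth up to $t=0$, that lies between $\inf u_0^n$ and $\sup u_0^n$; see \cite[Theorem~V.8.1]{LSU68} and \cite[Section~2.3]{DG}.
  It is root-Lipschitz by Lemma~\ref{lem:reg}.

  Fix $x$ and let $q(y)\coloneqq2u_0^n(x)+2L^2(y-x)^2\ge u_0^n(y)$.
  Since $u^n$ is bounded, comparison on a large interval gives $u^n(t,x)\le2u_0^n(x)/(1-2L^2t)$.
  With Lemma~\ref{lem:lower}, we obtain $\frac14u_0^n\le u^n\le4u_0^n$ for $t<(2L)^{-2}$.
  Corollary~\ref{cor:compactness} and Lemma~\ref{lem:reg} now provide the solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
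  The three properties are equivalent by Lemmas~\ref{lem:reg} and~\ref{lem:converse}.
  Solutions satisfying \eqref{eq:comparable} are unique by Proposition~\ref{prop:unique} and exist for a short time by Proposition~\ref{prop:local}.
  This gives $T_*$ and $u$.
  Root-Lipschitz solutions can be concatenated in time, so $T_*(u(t,\anon))=T_*-t$.
  If $T_*<\infty$, Proposition~\ref{prop:local} thus implies that $\Lip\sqrt{u(t,\anon)}\ge\frac12(T_*-t)^{-1/2}$.
  Were $u/u_0$ bounded on $[0,T_*)\times\Omega$, Lemmas~\ref{lem:lower} and~\ref{lem:reg} would bound this Lipschitz constant uniformly on $[0,T_*)$, a contradiction.
\end{proof}

From now on, $u_0$ is root-Lipschitz and $u$ is the solution from Theorem~\ref{thm:wp}.

\section{A variational formula for the lifespan}
\label{sec:exact}

We now represent $U$ as the value of a control problem and prove Theorem~\ref{thm:exact}.
The link between \eqref{eq:HJB} and \eqref{eq:G} is the elementary inequality
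\begin{equation}
  \label{eq:young}
  a\log\frac{\e b}a\le b\quad\text{for all }a,b\ge0,
\end{equation}
which is an equality when $a=b$.

\subsection{Supersolutions}
Given $t>0$, we call $\Phi\colon[0,t]\times\R\to\R$ a \emph{supersolution of \eqref{eq:HJB}} if:
\begin{enumerate}
  \item[(i)] $\Phi$ and $\partial_t\Phi$ are continuous, $\Phi(0,\anon)=0$, and $0\le\partial_t\Phi\le Ku_0$ for some $K<\infty$;
  \item[(ii)] $\Phi(\tau,\anon)\in\cC^1(\R)\cap\cC^2(\Omega)$ for all $\tau\le t$, and $\sup_{\tau\le t}\Lip\partial_x\Phi(\tau,\anon)<\infty$;
  \item[(iii)] $\partial_t\Phi\ge u_0\exp(\frac12\partial_x^2\Phi)$ on $[0,t]\times\Omega$.
\end{enumerate}
If $t<T_*$, then Lemma~\ref{lem:reg} and \eqref{eq:Uxx} show that $U$ is a supersolution, with equality in (iii).

\begin{lemma}
  \label{lem:verify}
  If $\Phi$ is a supersolution of \eqref{eq:HJB} on $[0,t]$, then for all $M\in\cM$,
  \begin{equation}
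    \label{eq:verify}
    (\Var M_1)\log[tG(M)]\le\Phi(t,M_0).
  \end{equation}
\end{lemma}

\begin{proof}
  We may assume $G(M)>0$.
  Then $a_s=0$ almost everywhere on $\{M_s\notin\Omega\}$.
  We claim that
  \begin{equation}
    \label{eq:ito}
    \Phi(t,M_0)=\E\int_0^1\big[t\,\partial_t\Phi-\tfrac12a_s\partial_x^2\Phi\big]\big(t(1-s),M_s\big)\dd s,
  \end{equation}
  where the second term is zero when $a_s=0$.
  By (i) and (ii), $|\Phi|+|\partial_t\Phi|\le C\jb x^2$ and $|\partial_x\Phi|\le C\jb x$.
  Mollify $\Phi$ in $x$ and apply It\^o's formula.
  The square root of the quadratic variation of the stochastic integral is at most $C(1+\sup_s|M_s|)[M]_1^{1/2}$.
  This is integrable, so the stochastic integral has mean zero, and \eqref{eq:ito} holds for the mollified function.
  The mollified second derivatives are uniformly bounded and converge to $\partial_x^2\Phi$ at each point of $[0,t]\times\Omega$.
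  Dominated convergence proves the claim.

  Let $b_s\coloneqq t\,\partial_t\Phi(t(1-s),M_s)\ge0$.
  When $a_s>0$, (iii) and \eqref{eq:young} show that the integrand in \eqref{eq:ito} is at least
  \begin{equation}
    \label{eq:pointwise}
    b_s+a_s\log\frac{tu_0(M_s)}{b_s}\ge a_s\log\frac{\e\,tu_0(M_s)}{a_s}.
  \end{equation}
  When $a_s=0$, the integrand is $b_s\ge0$.
  Since $\E\int_0^1a_s\dd s=\Var M_1$, we obtain \eqref{eq:verify}.
\end{proof}

\subsection{The optimal martingale}
For $\Phi=U$, equality in \eqref{eq:verify} is attained by the forward component of the forward-backward SDE.

\begin{proposition}
  \label{prop:control}
  Given $t\in(0,T_*)$ and $x\in\Omega$, let $M$ solve
  \[
    \mathrm dM_s=\sqrt{t\,u\big(t(1-s),M_s\big)}\dd B_s,\quad M_0=x,
  \]
  where $B$ is a standard Brownian motion.
  Then $M\in\cM$, $u(t,x)=\E u_0(M_1)$, and
  \[
    \Var M_1=tu(t,x),\qquad(\Var M_1)\log[tG(M)]=U(t,x).
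  \]
\end{proposition}

\begin{proof}
  The coefficient is uniformly Lipschitz in space, so $M$ is well defined and $\E\sup_sM_s^2<\infty$.
  If $u_0(x_0)=0$, then $\mathrm d(M_s-x_0)=\beta_s(M_s-x_0)\dd B_s$ for a bounded process $\beta$.
  Thus $M-x_0$ is a nonzero multiple of a stochastic exponential and never vanishes.
  Taking for $x_0$ the finite endpoints of the component of $\Omega$ containing $x$, we see that $M$ remains in $\Omega$.

  We can therefore apply It\^o's formula to $a_s=tu(t(1-s),M_s)$.
  By \eqref{eq:main}, $a$ is a local martingale on $[0,1)$.
  It is continuous on $[0,1]$ and dominated by $C(1+\sup_sM_s^2)$, so $\E a_s=tu(t,x)$ for all $s\in[0,1]$.
  This gives $u(t,x)=\E u_0(M_1)$ and $\Var M_1=tu(t,x)>0$.
  Finally, \eqref{eq:ito} holds with $\Phi=U$ because $M$ remains in $\Omega$.
  We have equality in (iii), and also in \eqref{eq:pointwise} because $a_s=b_s$.
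\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Let $\Gamma$ denote the right side of \eqref{eq:exact}; the limit exists by monotonicity.
  Suppose $\Phi$ is a supersolution of \eqref{eq:HJB} on $[0,t]$.
  Then $\Phi(t,\anon)\le Ktu_0$ by (i).
  If $\Var M_1\ge Nu_0(M_0)$, Lemma~\ref{lem:verify} yields $\log[tG(M)]\le Kt/N$.
  Hence $\Gamma\le t^{-1}$.
  Taking $\Phi=U$ and $t\nearrow T_*$, we find $\Gamma\le T_*^{-1}$.

  For the reverse inequality, we may assume $T_*<\infty$.
  By Theorem~\ref{thm:wp}, there are $t_n\to T_*$ and $x_n\in\Omega$ such that $u(t_n,x_n)/u_0(x_n)\to\infty$.
  Let $M^n$ be the corresponding martingales from Proposition~\ref{prop:control}.
  Then $\Var M_1^n/u_0(x_n)\to\infty$.
  Since $U\ge0$, we also have $G(M^n)\ge t_n^{-1}>T_*^{-1}$.
  Therefore $\Gamma\ge T_*^{-1}$.
\end{proof}

The first paragraph of this proof now gives the following criterion.

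\begin{corollary}
  \label{cor:super}
  If \eqref{eq:HJB} has a supersolution on $[0,t]$, then $T_*\ge t$.
\end{corollary}

\section{Explicit bounds on the lifespan}
\label{sec:explicit}

In this section we estimate the right side of \eqref{eq:exact}.
We prove the three assertions of Theorem~\ref{thm:explicit} in turn, and then derive its corollaries.
We will use the identities
\begin{equation}
  \label{eq:integrals}
  2\int_0^1(1-\theta)\log\theta\dd\theta=-\frac32\quad\text{and}\quad2\int_0^1(1-\theta)\log(1-\theta)\dd\theta=-\frac12.
\end{equation}
The first implies that
\begin{equation}
  \label{eq:Acrude}
  A(x,r)\le\e^3r^{-2}\max_{\theta\in[0,1]}u_0(x+\theta r),
\end{equation}
so in particular $\Lambda<\infty$.

Given $M\in\cM$, write $x\coloneqq M_0$ and $R\coloneqq M_1-x$.
The occupation times formula and Tanaka's formula~\cite[Chapter~VI]{RY99} show that for Borel $f\ge0$,
\begin{equation}
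  \label{eq:occupation}
  \begin{aligned}
    \E\int_0^1a_sf(M_s)\dd s&=\int_\R f(y)\big(\E|M_1-y|-|x-y|\big)\dd y\\
    &=\E\left[2R^2\int_0^1(1-\theta)f(x+\theta R)\dd\theta\right].
  \end{aligned}
\end{equation}
Indeed, the weight $\E|M_1-y|-|x-y|$ equals $2\E(M_1-y)_+$ for $y>x$ and $2\E(y-M_1)_+$ for $y<x$.
This weight is bounded and integrable.
Here and below, expressions with a factor $R^2$ vanish when $R=0$.

\subsection{The lower bound}
We compare $u_0$ with the parabola based at $M_0$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:explicit}]
  Let $M\in\cM$ and $f(y)\coloneqq\log[u_0(y)/(y-x)^2]$.
  The positive part of $f$ is at most $2\log_+(L+\sqrt{u_0(x)}/|y-x|)$, which is integrable against the weight in \eqref{eq:occupation}.
  Thus \eqref{eq:occupation} applies to $f$.
  It also shows that $a_s=0$ almost everywhere on $\{M_s=x\}$.
  Therefore, in $[-\infty,\infty)$,
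  \begin{equation}
    \label{eq:split}
    (\Var M_1)\log G(M)=\E\big[R^2\log A(x,R)\big]+\E\int_0^1a_s\log\frac{\e(M_s-x)^2}{a_s}\dd s.
  \end{equation}
  The last term is $(\Var M_1)\log G(M)$ computed for the datum $(y-x)^2$.
  For that datum, $-(y-x)^2\log(1-\tau)$ is a supersolution of \eqref{eq:HJB} for $\tau\in[0,t]$ whenever $t<1$, and it vanishes at $y=x$.
  Applying Lemma~\ref{lem:verify} and letting $t\nearrow1$, we see that the last term in \eqref{eq:split} is nonpositive.

  Fix $\lambda>\Lambda$ and choose $N_0$ such that $A(x,r)\le\lambda$ whenever $r^2\ge N_0u_0(x)$.
  If instead $r^2<N_0u_0(x)$, then \eqref{eq:Acrude} gives $r^2A(x,r)\le\e^3(1+L\sqrt{N_0})^2u_0(x)$.
  Using $\log z\le z$, we conclude that
  \[
    r^2\log\frac{A(x,r)}\lambda\le Cu_0(x)\quad\text{for all }x\in\R\text{ and }r\ne0,
  \]
  where $C=C(\lambda,L,N_0)$.
  Since $\E R^2=\Var M_1$, \eqref{eq:split} yields
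  \[
    \log\frac{G(M)}\lambda\le\frac{Cu_0(M_0)}{\Var M_1}.
  \]
  By Theorem~\ref{thm:exact}, $T_*^{-1}\le\lambda$.
  We now let $\lambda\searrow\Lambda$.
\end{proof}

\subsection{The upper bound}
We test \eqref{eq:exact} with the time-changed Wright--Fisher diffusion of~\cite{BZ26}, started close to one end of an interval.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:explicit}]
  We may assume $\Lambda>0$.
  For $\eps\in(0,1)$, choose $x=x_\eps$ and $r=r_\eps$ such that $u_0(x)\le\eps^2r^2$ and $A(x,r)\to\Lambda$ as $\eps\to0$.

  Let $Z$ be the $[0,1]$-valued solution of $\mathrm dZ=\sqrt{Z(1-Z)}\dd B$ with $Z_0=\eps$.
  By It\^o's formula, $\E[Z_\tau(1-Z_\tau)]=\eps(1-\eps)\e^{-\tau}$.
  Hence $Y_s\coloneqq Z_{-\log(1-s)}$ extends to a continuous martingale on $[0,1]$ with $Y_1\in\{0,1\}$.
  Let $M\coloneqq x+rY$.
  Then
  \[
    a_s=\frac{r^2Y_s(1-Y_s)}{1-s}\quad\text{and}\quad\E a_s=\Var M_1=r^2\eps(1-\eps)\quad\text{for }s<1.
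  \]
  Since $u_0(M_0)\le(1+L)^2\eps^2r^2$, we have $u_0(M_0)/\Var M_1\to0$ as $\eps\to0$.

  Because $\E a_s$ is constant and $\int_0^1\log[\e(1-s)]\dd s=0$, the first line of \eqref{eq:occupation} gives
  \[
    \log G(M)=\int_0^1k_\eps(\theta)\log\frac{u_0(x+\theta r)}{r^2\theta(1-\theta)}\dd\theta,\quad\text{where }k_\eps(\theta)\coloneqq2\min\left\{\frac\theta\eps,\frac{1-\theta}{1-\eps}\right\}.
  \]
  Here $k_\eps$ is a probability density bounded by $2$.
  Let $c\coloneqq2\log(1+L)$, so that $\log[r^{-2}u_0(x+\theta r)]-c\le0$ on $[0,1]$.
  Using $k_\eps\le2(1-\theta)/(1-\eps)$ and \eqref{eq:integrals}, we obtain
  \[
    \log G(M)\ge\frac{\log A(x,r)-3-c}{1-\eps}+c-\int_0^1k_\eps(\theta)\log[\theta(1-\theta)]\dd\theta.
  \]
  As $\eps\to0$, the last integral tends to $-2$ by \eqref{eq:integrals} and dominated convergence.
  The right side thus tends to $\log\Lambda-1$, and Theorem~\ref{thm:exact} yields $T_*^{-1}\ge\Lambda/\e$.
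\end{proof}

\subsection{Optimality of the constants}
The previous proof suggests that the upper bound is nearly attained when $u$ resembles $x(1-x)/t$ on most of $(0,1)$.
We construct such data by joining this solution to parabolas at the endpoints.

\begin{proof}[Proof of optimality in Theorem~\ref{thm:explicit}]
  The datum $u_0=x_+^2$ has $T_*=1$ and $\Lambda=1$, so the lower bound is attained.

  For the upper bound, fix $T\in(0,\e^{-2})$ and $\delta>0$ with $T+\delta<\e^{-2}$.
  On $[0,T]\times(0,1)$, define
  \begin{align*}
    W_0&\coloneqq x^2\big[2\log x-3-\log(1-t)\big],\\
    W_1&\coloneqq x^2\log x+(1-x)^2\log(1-x)+x(1-x)\big[3+\log(t+\delta)\big].
  \end{align*}
  Both solve $\partial_tW=\exp(\frac12\partial_x^2W)$: the two sides equal $x^2/(1-t)$ for $W_0$ and $x(1-x)/(t+\delta)$ for $W_1$.
  As $x\to0$, uniformly in $t$,
  \[
    W_1-W_0=\big[2+\log(t+\delta)\big]x+o(x),
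  \]
  and $2+\log(T+\delta)<0$.
  So there exist $x_1\in(0,\frac14)$ and $\eta>0$ such that $W_1-W_0\le-3\eta$ on $[0,T]\times[x_1,2x_1]$.
  Let $\chi$ be a smooth concave function with $\chi(z)=z$ for $z\le-\eta$ and $\chi(z)=0$ for $z\ge\eta$.
  Then $0\le\chi'\le1$.
  Define
  \[
    W\coloneqq
    \begin{cases}
      W_0+\chi(W_1+2\eta-W_0)&\text{for }0<x\le2x_1,\\
      W_1+2\eta&\text{for }x_1\le x\le1-x_1,
    \end{cases}
  \]
  and extend $W$ to $(0,1)$ by the symmetry $W(t,1-x)=W(t,x)$.
  The definitions agree where they overlap, so $W$ is smooth.
  Moreover, $W=W_0$ for all $t\in[0,T]$ when $x$ is sufficiently small.
  For $x\le2x_1$, the convexity of the exponential and the concavity of $\chi$ give
  \[
    \partial_tW=(1-\chi')\partial_tW_0+\chi'\partial_tW_1\ge\exp\left(\tfrac12\big[(1-\chi')\partial_x^2W_0+\chi'\partial_x^2W_1\big]\right)\ge\exp\left(\tfrac12\partial_x^2W\right).
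  \]
  Thus $\partial_tW\ge\exp(\frac12\partial_x^2W)$ on all of $[0,T]\times(0,1)$.

  Set $u_0\coloneqq\exp[\frac12\partial_x^2W(0,\anon)]$ and $\Phi\coloneqq W-W(0,\anon)$ on $(0,1)$, and extend both by zero.
  Near $x=0$ we have $u_0=x_+^2$ and $\Phi=-x_+^2\log(1-t)$, and symmetrically near $x=1$.
  Hence $u_0$ satisfies case (a) of H$(\kappa,\gamma)$ for some $\kappa$, and $\Phi$ is a supersolution of \eqref{eq:HJB} on $[0,T]$.
  By Corollary~\ref{cor:super}, $T_*\ge T$.

  On the other hand, $W$ and $\partial_xW$ vanish at $x=0$ and $x=1$, so
  \[
    2\int_0^1(1-x)\log u_0(x)\dd x=\int_0^1(1-x)\,\partial_x^2W(0,x)\dd x=0.
  \]
  By \eqref{eq:integrals}, $A(0,1)=\e^3$.
  Since $u_0(0)=0$, it follows that $\Lambda\ge\e^3$.
  Therefore $\Lambda T_*\ge\e^3T$, which tends to $\e$ as $T\nearrow\e^{-2}$.
\end{proof}

\subsection{Particular classes of data}
It remains to estimate $\Lambda$ in the cases named in the introduction.

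\begin{proof}[Proof of Corollary~\ref{cor:coarse}]
  If $r^2\ge Nu_0(x)$, then \eqref{eq:coarse} yields
  \[
    \log A(x,r)\le4\int_0^1(1-\theta)\log\left(\sqrt\kappa+\frac C{\theta\sqrt N}\right)\dd\theta.
  \]
  The right side tends to $\log\kappa$ as $N\to\infty$, so $\Lambda\le\kappa$.

  Condition \eqref{eq:coarse} holds whenever $\sqrt{u_0}\le\omega\le C\sqrt{u_0}$ for some function $\omega$ with $\Lip\omega\le\sqrt\kappa$.
  If $\Lip\sqrt{u_0}\le\sqrt\kappa$, take $\omega=\sqrt{u_0}$.
  Under H$(\kappa,\gamma)$, take $\omega=\sqrt\kappa\,d$ in case (a) and $\omega=\min\{\sqrt\kappa\,x,\sqrt Kx^{\gamma/2}\}\mathbf 1_{\R_+}$ in case (c).
  In case (b), take $\omega=(\kappa x^2+K)^{1/2}$ if $\gamma=2$, and $\omega=\max\{H,\sqrt K\jb x^{\gamma/2}\}$ with a sufficiently large constant $H$ if $\gamma<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
  The classical inequality $(u_0')^2\le2\|u_0''\|_\infty u_0$ shows that $u_0$ is root-Lipschitz.
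  Let $\Lambda_0$ be the supremum in the statement.
  Clearly $\Lambda_0\le\Lambda$.
  Suppose $\Lambda>0$, and take $(x_n,r_n)$ with $u_0(x_n)/r_n^2\to0$ and $0<A(x_n,r_n)\to\Lambda$.
  Then $x_n\in\supp u_0$, and $r_n$ is bounded by \eqref{eq:Acrude}.
  We may thus assume that $(x_n,r_n)\to(x,r)$, and then $u_0(x)=0$.

  If $r\ne0$, Fatou's lemma gives $\Lambda\le A(x,r)\le\Lambda_0$.
  If $r=0$, we use $u_0'(x_n)=o(r_n)$ to see that $r_n^{-2}u_0(x_n+\theta r_n)\to\frac12u_0''(x)\theta^2$ uniformly on $[0,1]$.
  Fatou's lemma now gives
  \[
    \Lambda\le\tfrac12u_0''(x)=\lim_{\rho\to0}A(x,\rho)\le\Lambda_0.
  \]
  Finally, $A(x,r)=0$ for all $r\ne0$ exactly when $\log u_0$ is not integrable on any one-sided neighborhood of $x$.
  The last claim therefore follows from Theorem~\ref{thm:explicit}.
\end{proof}

\begin{example}
  \label{ex:spike}
  Let $u_0=x^2\e^{\varphi(\log x)}\mathbf 1_{\R_+}$ with $0\le\varphi\in\cC_c^\infty(\R)$.
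  The best bound available from H$(\kappa,2)$ is $T_*\ge\exp(-\max\varphi)$.
  Suppose $r^2\ge Nu_0(x)$ with $N>1$ and $A(x,r)>0$.
  Then $r>0$ and $\beta\coloneqq x/r\in[0,N^{-1/2}]$.
  Substituting $\xi=\log(x+\theta r)$ and using $2(1-\theta)(\beta+\theta)\le\frac12(1+\beta)^2$, we find
  \[
    \log A(x,r)\le4\int_0^1(1-\theta)\log\Big(1+\frac\beta\theta\Big)\dd\theta+\frac{(1+\beta)^2}2\int_\R\varphi(\xi)\dd\xi.
  \]
  Hence $T_*\ge\exp(-\frac12\int\varphi)$.
  A sufficiently thin spike of any height thus has almost no effect on the lifespan.
\end{example}

\section{Equality and early blow-up}
\label{sec:parabola}

We conclude by proving Theorems~\ref{thm:rigid} and~\ref{thm:bump}.
Both proofs follow the evolution of the means $A$ relative to the explicit solution
\[
  p(t,y)\coloneqq\frac{y^2}{1-t}.
\]
If $A[u_0](x,r)>0$, then $u_0>0$ almost everywhere between $x$ and $x+r$.
So \eqref{eq:Uxx} and Taylor's formula give, for $t<T_*$,
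\begin{equation}
  \label{eq:Aevol}
  r^2\log\frac{A[u(t,\anon)](x,r)}{A[u_0](x,r)}=U(t,x+r)-U(t,x)-r\,\partial_xU(t,x).
\end{equation}

\subsection{Equality in the lower bound}
Given $x_n\in\R$ and $r_n\ne0$, we write
\[
  u^n(t,y)\coloneqq r_n^{-2}u(t,x_n+r_ny),\qquad u_0^n\coloneqq u^n(0,\anon),
\]
and we let $U^n$ be the time integral of $u^n$.
For each $T<T_*$, these solutions satisfy the hypotheses of Lemma~\ref{lem:reg} on $[0,T)$ with constants independent of $n$.

\begin{lemma}
  \label{lem:limit}
  If $u_0^n(y)\to\kappa y^2$ for all $y\ge0$, where $\kappa>0$, then $T_*\le\kappa^{-1}$.
\end{lemma}

\begin{proof}
  Suppose $\kappa^{-1}<T<T_*$.
  By Corollary~\ref{cor:compactness}, a subsequence of $(u^n)$ converges to a weak solution $v$ on $[0,T)$ such that $K^{-1}\kappa y^2\le v\le K\kappa y^2$ for $y\ge0$.
  Multiply $\partial_tv=\frac12v\partial_y^2v$ by a test function and integrate by parts over $\R_+$.
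  Lemma~\ref{lem:reg} justifies this and shows that there is no boundary term.
  Thus $v\mathbf 1_{\R_+}$ is a weak solution with datum $\kappa y_+^2$.
  By Proposition~\ref{prop:unique}, it equals $\kappa y_+^2/(1-\kappa t)$ for $t<\kappa^{-1}$.
  This contradicts $v\le K\kappa y^2$.
\end{proof}

For example, the bounded positive datum $\kappa\sin^2x+\e^{-x^2}$ has $T_*\le\kappa^{-1}$: take $x_n=n\pi$ and $r_n=1/n$.
So the lower bound on $u_0$ in case (b) of H$(\kappa,\gamma)$ cannot simply be dropped.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
  If $\Lambda y^2$ is a rescaled limit of $u_0$, then $T_*=\Lambda^{-1}$ by Lemma~\ref{lem:limit} and Theorem~\ref{thm:explicit}.

  Conversely, suppose $T_*=\Lambda^{-1}$.
  After rescaling time, we may assume $T_*=\Lambda=1$.
  By \eqref{eq:rate}, $\Lambda'\coloneqq\Lambda(u(\frac12,\anon))\ge2$.
  Since $u(\frac12,\anon)$ is comparable to $u_0$, there are $x_n$ and $r_n$ such that
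  \[
    u_0^n(0)\to0\quad\text{and}\quad A[u^n(\tfrac12,\anon)](0,1)\to\Lambda'.
  \]
  By Corollary~\ref{cor:compactness}, we may assume that $u^n$ converges on $[0,\frac34)$ to a solution $v$ with datum $v_0$ and time integral $V$.
  Then $v_0(0)=0$, so $v\le Kv_0\le KL^2y^2$.
  We show that $v_0=y^2$ on $\R_+$.

  For $y>0$, define
  \[
    g_n(y)\coloneqq y^2\log A[u_0](x_n,r_ny)=2\int_0^y(y-z)\log\frac{u_0^n(z)}{z^2}\dd z\in[-\infty,\infty).
  \]
  Because $\Lambda=1$ and $u_0(x_n)/r_n^2\to0$, we have
  \begin{equation}
    \label{eq:gn}
    \limsup_{n\to\infty}g_n(y)\le0\quad\text{for each }y>0.
  \end{equation}
  By \eqref{eq:comparable}, $g_n(1)$ is finite for large $n$.
  By \eqref{eq:comparable} and Lemma~\ref{lem:reg}, $U^n(\frac12,0)\to0$ and $\partial_yU^n(\frac12,0)\to0$.
  Hence \eqref{eq:Aevol} yields
  \begin{equation}
    \label{eq:gn1}
    g_n(1)\to\log\Lambda'-V(\tfrac12,1).
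  \end{equation}
  Comparing with \eqref{eq:gn}, we see that $V(\frac12,1)\ge\log2$, so $v_0(1)>0$.

  Let $J\subset\R_+$ be the component of $\{v_0>0\}$ containing $1$.
  On each compact subinterval of $J$, the function $g_n$ is finite and $\cC^2$ for large $n$, and $g_n''\to2\log(v_0/y^2)$ uniformly.
  In view of \eqref{eq:gn1}, the bound \eqref{eq:gn} at one point on either side of $1$ shows that $g_n'(1)$ is bounded.
  Along a subsequence, $g_n$ therefore converges in $\cC^2_{\mathrm{loc}}(J)$ to some $g\le0$.
  On $[0,\frac12]\times J$, define
  \[
    w\coloneqq g+V+y^2\log(1-t).
  \]
  By \eqref{eq:Uxx},
  \begin{equation}
    \label{eq:w}
    \partial_tw=v-p\quad\text{and}\quad\tfrac12\partial_y^2w=\log v-\log p.
  \end{equation}
  Thus $\partial_tw=\mu\partial_y^2w$ with $2\mu$ between $v$ and $p$.
  Moreover, $w(0,\anon)\le0$ and $w\le V\le Kv_0$, and $v_0$ vanishes at the finite endpoints of $J$.
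  By Lemma~\ref{lem:max}, $w\le0$.

  However, \eqref{eq:gn1} states that $w(\frac12,1)=\log(\Lambda'/2)\ge0$.
  The equation for $w$ is locally uniformly parabolic in $J$, so the strong maximum principle forces $w\equiv0$.
  By \eqref{eq:w}, $v_0=y^2$ on $J$.
  Since $v_0$ vanishes at the finite endpoints of $J$, we conclude that $J=\R_+$.
\end{proof}

\subsection{Perturbations of a parabola}
Finally, we show that a perturbation with positive logarithmic mean grows until it violates the upper bound in \eqref{eq:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
  We may take $\kappa=1$.
  Suppose $T_*\ge1$.
  For $t\in[0,1)$ and $y>0$, define
  \[
    w(t,y)\coloneqq y^2\log\big[(1-t)A[u(t,\anon)](0,y)\big].
  \]
  Since $u(t,0)=0$, Theorem~\ref{thm:explicit} gives $A[u(t,\anon)](0,y)\le\Lambda(u(t,\anon))\le\e/(1-t)$.
  That is, $w\le y^2$.
  By \eqref{eq:comparable}, $y^{-2}w$ is bounded on $[0,T]\times\R_+$ for each $T<1$.

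  By \eqref{eq:Aevol}, $w=w(0,\anon)+U+y^2\log(1-t)$.
  So \eqref{eq:w} holds with $u$ in place of $v$, and
  \[
    \partial_tw=u-p\ge p\log\frac up=\frac12p\,\partial_y^2w.
  \]
  Let $z(s,\xi)\coloneqq\e^{-2\xi}w(1-\e^{-s},\e^\xi)$ for $s\ge0$ and $\xi\in\R$.
  Then $z\le1$, $z$ is bounded on bounded time intervals, and
  \begin{equation}
    \label{eq:linear}
    \partial_sz\ge\tfrac12\partial_\xi^2z+\tfrac32\partial_\xi z+z.
  \end{equation}
  Writing $\varphi(\xi)\coloneqq\log[\e^{-2\xi}u_0(\e^\xi)]\in\cC_c^\infty(\R)$, we have
  \[
    z(0,\xi)=2\int_0^1(1-\theta)\varphi(\xi+\log\theta)\dd\theta.
  \]
  Hence $z(0,\anon)$ is bounded and integrable, and its integral $m=\int\varphi$ is positive by hypothesis.
  We compare $z$ with the bounded solution of the linear equation corresponding to \eqref{eq:linear}.
  As $s\to\infty$, this gives
  \[
    1\ge z\big(s,-\tfrac32s\big)\ge\frac{\e^s}{\sqrt{2\pi s}}\int_\R\e^{-\xi^2/(2s)}z(0,\xi)\dd\xi=\frac{\e^s}{\sqrt{2\pi s}}\,[m+o(1)].
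  \]
  The right side diverges, a contradiction.
  Therefore $T_*<1$.
\end{proof}

\end{document}
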